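\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\tS}{\widetilde{\mathfrak{S}}}
\newcommand{\tA}{\widetilde{\mathfrak{A}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gt}{\mathbin{\widehat\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uj}{\underline{j}}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
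\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nor}{N}
\DeclareMathOperator{\Cen}{C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The inductive Alperin--McKay--Navarro condition]
{The inductive Alperin--McKay--Navarro condition for the alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunat and Nath proved Navarro's Galois refinement of the Alperin--McKay
conjecture for the alternating groups. We show that these groups satisfy, at
every prime, the inductive condition to which the conjecture has been reduced.
We also prove the conjecture, in Turull's stronger form with local Schur
indices, for the symmetric and alternating groups and their double covers.
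\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, $G$ a finite group and $D$ a $p$-subgroup of $G$. Write
$\Irr_0(G|D)$ for the set of irreducible characters of height zero in the
$p$-blocks of $G$ with defect group $D$. The Alperin--McKay conjecture predicts
a bijection
\[
\Phi:\Irr_0(G|D)\longrightarrow\Irr_0(\Nor_G(D)|D)
\]
that respects the Brauer correspondence of blocks. For a Sylow subgroup $D$ it
implies the McKay conjecture, which is now a theorem of Cabanes and
Sp\"ath~\cite{CS}.

Several refinements ask that $\Phi$ preserve arithmetic data. Let
$\cH\le\Gal(\Q^{\rm ab}|\Q)$ consist of the automorphisms that act on the
$p'$-roots of unity as an integral power of $\xi\mapsto\xi^p$. Navarro~\cite{Nav04},
Isaacs and Navarro~\cite{IN}, and Turull~\cite{Tur08,Tur13} proposed, respectively,
that
\begin{enumerate}[(a)]
\item $\Phi$ is $\cH$-equivariant;
\item $\chi(1)_{p'}\equiv\pm|G:\Nor_G(D)|_{p'}\,\Phi(\chi)(1)_{p'}\pmod p$;
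\item $\chi$ and $\Phi(\chi)$ have the same Schur index over $\Q_p$.
\end{enumerate}
Turull's conjecture asks for one bijection with all three properties. Navarro,
Sp\"ath and Vallejo~\cite{NSV} reduced Navarro's conjecture for Sylow subgroups
to an \emph{inductive McKay--Navarro condition} on the simple groups.
Chen~\cite{Chen} has recently reduced the blockwise conjecture to an
\emph{inductive Alperin--McKay--Navarro condition}. Both conditions concern the
universal covering group, and both involve its automorphisms and the extensions
of its characters.

For the alternating groups $\Alt_n$, Brunat and Nath~\cite{BN} constructed
bijections satisfying (a); see also Giannelli~\cite{Gia}. Bijections satisfying
(b) are due to Fong~\cite{Fong} for $\sym_n$, to Nath~\cite{Nath} for $\Alt_n$,
and to Gramain~\cite{Gra} for the double covers at odd primes. The inductive
Alperin--McKay condition, without Galois automorphisms, holds for $\Alt_n$ by
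Sp\"ath~\cite{Sp} and Denoncin~\cite{Den}. The inductive McKay--Navarro condition
is known at $p=2$ by Ruhstorfer and Schaeffer Fry~\cite{RSF}, who credit Vallejo
for the alternating groups. For odd $p$, the results on spin characters concern
proper subgroups of $\cH$. The work~\cite{RSF2} treats the subgroup $\cH_0$ of
Isaacs and Navarro, and Brunat and Nath~\cite{BN3}, building on~\cite{BN2}, treat
the subgroup that fixes all $p'$-roots of unity. As far as we know, even
Navarro's original conjecture was open for the double covers.

We prove the following. The relation $\ge_b$ is recalled in \S\ref{ss:crit}.

\begin{theorem}\label{thm:main}
Let $n\ge5$ and let $p$ be any prime. Let $X$ be the universal covering group of
$\Alt_n$, let $D$ be a $p$-subgroup of $X$, and set $N=\Nor_X(D)$. There is an
$\Aut(X)_D\times\cH$-equivariant bijection $\Phi:\Irr_0(X|D)\to\Irr_0(N|D)$,
respecting central characters and the Brauer correspondence, such that
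\[
(A_{\chi^{\cH}},X/K,\chi)_{\cH}\ \ge_b\
(\Nor_A(DK/K)_{\chi^{\cH}},N/K,\Phi(\chi))_{\cH}
\]
for all $\chi\in\Irr_0(X|D)$, all $K\le Z(X)\cap\ker\chi$ and all finite groups
$A\trianglerighteq X/K$. In particular, $\Alt_n$ satisfies the inductive
Alperin--McKay--Navarro condition and the inductive McKay--Navarro condition at
every prime.
\end{theorem}

\begin{theorem}\label{thm:turull}
Let $G$ be $\sym_n$, $\Alt_n$, one of the double covers $\tS_n^{\pm}$, or
$\tA_n$. For every prime $p$ and every $p$-subgroup $D$ of $G$, there is a
bijection $\Irr_0(G|D)\to\Irr_0(\Nor_G(D)|D)$ that respects the Brauer
correspondence and satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{theorem}

The second theorem also holds for the exceptional covers of $\Alt_6$ and
$\Alt_7$ (Remark~\ref{rk:exc}). For odd $p$ our bijection is the usual one, given
by core towers. Instead of following a Galois automorphism through character
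values, we compare the graded simple factors of the two group algebras over
$\Q_p$. Their classes in the Brauer--Wall group are given by quadratic forms,
and removing a $p$-bar changes these forms in a very simple way. The class of a
factor controls the Galois action and the Schur indices for the group and for its
even subgroup at once, which is what the inductive condition needs. We do not
use the construction of local spin characters in~\cite{MO}, in which a gap was
found and repaired in~\cite{BN3}.

Section~\ref{sec:sym} contains the facts we need on graded algebras and
symmetric groups. For odd $p$, the local factors are computed in
Section~\ref{sec:local} and the global ones in Section~\ref{sec:global}.
Theorem~\ref{thm:turull} is proved in Section~\ref{sec:turull}, and
Theorem~\ref{thm:main} in Section~\ref{sec:ind}.

\section{Graded algebras and the symmetric groups}\label{sec:sym}

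Set $F=\Q_p$ and fix an embedding of $\Q^{\rm ab}$ in $\overline F$. Then $\cH$
and $\Gal(\overline F|F)$ induce the same permutations of the characters of any
finite group.

\subsection{Central simple graded algebras}\label{ss:graded}
Our algebras are finite dimensional over $F$ and $\Z/2$-graded, and $\gt$ is the
graded tensor product. We let a homogeneous unit $u$ \emph{act} by
$x\mapsto(-1)^{|u||x|}uxu^{-1}$. The following facts are in
\cite[Chapters IV--VI]{Lam}.

A central simple graded algebra $\cA$ has a class $[\cA]$ in the Brauer--Wall
group. We have $[\cA\gt\cB]=[\cA]+[\cB]$, and $[e\cA e]=[\cA]$ for every even
idempotent $e\ne0$. There are two types. In \emph{even type}, $\cA$ is central
simple, and its grading automorphism is conjugation by an even element $\zeta$.
In \emph{odd type}, $\cA=\cA_{\bar0}\otimes F[\zeta]$ with $\cA_{\bar0}$ central
simple and $\zeta$ odd and central. The \emph{discriminant} is
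$\delta(\cA)=\zeta^2\in F^\times/F^{\times2}$. Giving $[\cA]$ is equivalent to
giving the type, the discriminant, and the Brauer class of $\cA$ (even type) or
of $\cA_{\bar0}$ (odd type).

Clifford algebras define a homomorphism $\Cl$ from the Witt group $W(F)$ to the
Brauer--Wall group. For $c\in F^\times$, put
$\cA^{[c]}=\cA_{\bar0}\oplus\sqrt c\,\cA_{\bar1}$, so that the product of two odd
elements is multiplied by $c$. This operation commutes with $\gt$ and preserves
endomorphism algebras of graded spaces. Hence $[\cA]=\Cl(q)$ implies
$[\cA^{[c]}]=\Cl(\la c\ra q)$. If $p$ is odd, then the form $\la a\ra$ of a unit
$a$ depends only on $a$ modulo $p$, and $4\la1\ra=0$ in $W(F)$. Thus
\begin{equation}\label{eq:four}
p^k\la1\ra=\la\eta_k\ra,\qquad\text{where }\ \eta_k=(-1)^{(p^k-1)/2}=\eta_1^k .
\end{equation}

Let $G$ be a finite group, with a linear character $\sgn$ whose kernel $G^+$ has
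index $2$. Then $FG$ is a product of graded simple algebras, its \emph{factors}.
We call a factor \emph{central} if it is a central simple graded algebra. A
central factor of even type affords one character $\chi=\chi\sgn$ of $G$, and the
two constituents $\chi^\pm$ of its restriction to $G^+$. A central factor of odd
type affords two characters $\chi^+$ and $\chi^-=\chi^+\sgn$ of $G$, and their
common restriction $\chi$.

\begin{lemma}\label{lem:match}
Let $\cA$ and $\cB$ be central factors of $FG$ and $FH$, with characters
$\chi,\chi^\pm$ and $\psi,\psi^\pm$. If $[\cA]=[\cB]$, then the map
$\chi\mapsto\psi$, $\chi^\pm\mapsto\psi^\pm$ preserves Schur indices over $F$. It
commutes with $\cH$, with restriction, with multiplication by $\sgn$, and with
conjugation by odd elements.
\end{lemma}

\begin{proof}
The factors have the same type. A Galois automorphism fixes $\chi$, and it swaps
$\chi^\pm$ exactly when it moves $\sqrt{\delta(\cA)}$. The algebra that affords
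$\chi^\pm$ is Morita equivalent to $F[\zeta]$ tensored with the central simple
algebra that affords $\chi$. All these data are determined by $[\cA]$.
\end{proof}

Suppose that $\chi\in\Irr(G)$ is afforded by an absolutely irreducible
$F$-representation $\rho$. Its factor is then central. If $\chi\ne\chi\sgn$, its
class is $\Cl\la1\ra$. Otherwise its class is $\Cl\la1,-\delta(\chi)\ra$, where
$\delta(\chi)=J^2$ for any invertible matrix $J$ over $F$ with
$J\rho(g)=\sgn(g)\rho(g)J$. This definition of $\delta(\chi)$ also makes sense
when $\sgn$ is trivial.

\begin{lemma}\label{lem:disc}
For characters afforded over $F$, the invariant $\delta$ is multiplicative on
outer tensor products and is preserved by irreducible induction. Suppose that
$G=L\wr\sym_2$, and that $\sgn$ is $\sgn\times\sgn$ on $L\times L$ and takes the
value $s$ on the swap. If $U$ is an absolutely simple $FL$-module with
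$U\not\cong U\sgn$, then the module induced from $U\otimes U\sgn$ has $\delta=s$.
\end{lemma}

\begin{proof}
For products use $J_1\otimes J_2$, and for induction use
$g\otimes v\mapsto\sgn(g)\,g\otimes Jv$. The last module is
$U^{\otimes2}\otimes F^2$, where $(g_1,g_2)$ acts on $F^2$ by
$\operatorname{diag}(\sgn g_1,\sgn g_2)$ and the swap exchanges the two basis
vectors. Take $J=1\otimes\left(\begin{smallmatrix}0&1\\s&0\end{smallmatrix}\right)$.
\end{proof}

The characters $\chi_\lambda$ of $\sym_n$ are afforded over $\Q$, and
$\chi_\lambda\sgn=\chi_{\lambda^*}$, where $\lambda^*$ is the conjugate partition.
If $\lambda=\lambda^*$, let $\mathfrak d(\lambda)$ be its set of diagonal hook
lengths. Frobenius' formula \cite[2.5.13]{JK} gives
\begin{equation}\label{eq:frob}
\delta(\chi_\lambda)=(-1)^{(n-|\mathfrak d(\lambda)|)/2}\prod_{a\in\mathfrak d(\lambda)}a .
\end{equation}

\subsection{The double covers}
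Fix $\epsilon=\pm1$. In the real Clifford algebra on anticommuting generators
$e_1,\dots,e_n$ with $e_i^2=\epsilon$, the elements $z=-1$ and $(e_i-e_j)/\sqrt2$
generate the double cover $\tS_n=\tS_n^\epsilon$. Since a vector acts as the
corresponding reflection,
\begin{equation}\label{eq:act}
g\in\tS_n\text{ acts by permuting the $e_i$ according to its image in }\sym_n .
\end{equation}
In particular, elements with disjoint supports commute, unless both are odd, in
which case they anticommute. For $L\le\sym_n$ with preimage $\widetilde L$, we
have $F\widetilde L=FL\times\cT(L)$, where $\cT(L)=F\widetilde L/(z+1)$ affords the
spin characters.

For $c\in F^\times$, let $\cT_n(c)$ be the algebra with odd generators
$x_1,\dots,x_{n-1}$ and relations
\[
x_i^2=c,\qquad(x_ix_{i+1})^3=c^3,\qquad x_ix_j=-x_jx_i\quad(|i-j|>1).
\]
Then $\cT(\sym_n)=\cT_n(\epsilon)$ and $\cT_n(c)=\cT_n(1)^{[c]}$.

\begin{remark}\label{rk:braid}
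In any twisted group algebra of $\sym_n$, suppose that the basis elements $x_i$
of the simple transpositions satisfy $x_i^2=c$. The scalars $(x_ix_{i+1})^3$ and
$(x_{i+1}x_i)^3$ are conjugate and have product $c^6$, so they equal $\pm c^3$.
Changing the signs of $x_2,x_3,\dots$ in turn, we can make them all equal to $c^3$.
\end{remark}

For a strict partition $\lambda$ with $\ell(\lambda)$ parts, or for a set of
positive integers, write $\la\lambda\ra=\sum_i\la\lambda_i\ra\in W(F)$. Let
\begin{equation}\label{eq:bar}
\bar h(\lambda)=\prod_i\lambda_i!\prod_{i<j}\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}
\end{equation}
be the product of the bar lengths. The next result is in substance Turull's
calculation of the Schur indices of spin characters~\cite{Tur92}. We prove it in
the form that we need.

\begin{proposition}\label{prop:spin}
The factors $\cT_\lambda(c)$ of $\cT_n(c)$ are central and are labelled by the
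strict partitions of $n$. We have
$\dim\cT_\lambda(c)=2^{n-\ell(\lambda)}(n!/\bar h(\lambda))^2$ and
\[
[\cT_\lambda(c)]=\Cl\bigl(\la2c\ra(n\la1\ra-\la\lambda\ra)\bigr).
\]
\end{proposition}

\begin{proof}
Give $F^n$ the form $\frac c2\sum y_i^2$. Let $V$ be the span of the roots
$e_i-e_{i+1}$ of the Young subgroup $\sym_\lambda$. The sums of the $e_i$ over the
orbits of $\sym_\lambda$ form an orthogonal basis of $V^\perp$, so $V$ has Witt
class $\la2c\ra(n\la1\ra-\la\lambda\ra)$. The map $x_i\mapsto e_i-e_{i+1}$ sends
the parabolic subalgebra of type $\lambda$ onto the Clifford algebra
$\mathcal C$ of $V$. Thus $\mathcal C$ is a factor of this subalgebra. Let $e$ be
its identity element.

Over $\overline F$ we use Schur's theory in its graded form~\cite{Joz}. The simple
graded modules $S^\lambda$ are labelled by strict partitions. The factor of
$S^\lambda$ has the stated dimension, and its type is the parity of
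$n-\ell(\lambda)$, as for $\mathcal C$. Let $U$ be the simple graded
$\mathcal C$-module. The characteristic map sends $S^\lambda$ and the module induced
from $U$ to the same multiple of $Q_\lambda$ and of
$q_{\lambda_1}q_{\lambda_2}\cdots$ respectively. The latter product is $Q_\lambda$
plus a combination of the $Q_\mu$ with $\mu\rhd\lambda$. So the induced module
contains $S^\lambda$ once, and its other constituents dominate $\lambda$.

As $\mathcal C$ is defined over $F$, downward induction shows that every
$S^\lambda$ is Galois stable. Hence its factor descends to a central factor
$\cT_\lambda(c)$. By Frobenius reciprocity and the equality of types,
$eS^\lambda\cong U$ up to parity. So $\mathcal C\to e\cT_\lambda(c)e$ is an
isomorphism over $\overline F$, and therefore over $F$.
\end{proof}

\subsection{Blocks and core towers}\label{ss:blocks}
From here to the end of \S\ref{ss:odd}, $p$ is odd. Write $n=r+pw$ with $w\ge1$.
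Let $pw=\sum_{k\ge1}w_kp^k$ be the $p$-adic expansion, and set $w_0=r$. Let $D$ be
a Sylow $p$-subgroup of $\tS_{pw}$, which we identify with its image in
$\sym_n$, and set $H=\Nor_{\tS_n}(D)$. Every nontrivial defect group of $\tS_n$ or
$\tA_n$ is conjugate to such a $D$.

We use the combinatorics of~\cite{Ols93}. Let $I=\{0,\dots,p-1\}$. Row $k$ of the
$p$-core tower of a partition $\lambda$ is a family $(\lambda_{\uj})_{\uj\in I^k}$
of $p$-cores. We have $(\lambda^*)_{\uj}=(\lambda_{\uj^*})^*$, where $\uj^*$ is
obtained by replacing each coordinate $j$ by $p-1-j$. Let $\mu_k$ be the entry of
row $k$ with $\uj=\uj^*$.

The $p$-bar quotient of a strict partition $\lambda$ consists of $(p-1)/2$
partitions and a strict partition $\lambda^0$. The parts of $\lambda^0$ are the
$\lambda_i/p$ with $p\mid\lambda_i$. By iteration one obtains the bar core tower,
whose row $k$ consists of one bar core $\mu_k$ and $(p^k-1)/2$ cores.

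In both cases $\mu_0$ is the core, or bar core, of $\lambda$. We call $\lambda$
\emph{admissible} if row $k$ has total size $w_k$ for every $k\ge0$. For $k\ge1$ we
have $w_k<p$, so the requirement that the entries be cores is then automatic. We
need two known facts; see \cite[\S\S11, 13]{Ols93}, \cite{Fong} and~\cite{Cab}.
\begin{enumerate}[(B1)]
\item $\Irr_0(\tS_n|D)$ consists of the non-spin characters labelled by admissible
partitions and the spin characters labelled by admissible strict partitions. Two
characters of the same kind lie in the same block if and only if they have the
same $\mu_0$.
\item The Brauer correspondent of this block consists of the characters of $H$
lying over a character of $\tS_r$ of the same kind labelled by $\mu_0$. Those of
height zero are the ones with $D'$ in their kernel.
\end{enumerate}

To keep track of degrees, let $h(\lambda)$ be the product of the hook lengths, and
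define elements of $\F_p^\times$ by
\[
\varrho(\lambda)=h(\lambda)_{p'}^2,\qquad
\bar\varrho(\lambda)=2^{\ell(\lambda)}\bar h(\lambda)_{p'}^2,\qquad
\varrho(\cA)=(|L|^2/\dim\cA)_{p'},
\]
where $\cA$ is a factor of a twisted group algebra of a group $L$. The last
invariant is multiplicative under $\gt$, and Proposition~\ref{prop:spin} gives
$\varrho(\cT_\lambda(c))=2^{-|\lambda|}\bar\varrho(\lambda)$.

\section{Double covers. The local case}\label{sec:local}

Identify $p^k$ letters with $\F_p^k$. The maps
$y_j\mapsto y_j+f_j(y_1,\dots,y_{j-1})$ form a Sylow $p$-subgroup $P_k$ of
$\sym_{p^k}$. Its normalizer is $L_k=P_k\rtimes\la b_1,\dots,b_k\ra$, where $b_j$
multiplies the $j$th coordinate by a fixed generator of $\F_p^\times$. Each $b_j$
is a product of $p^{k-1}$ cycles of length $p-1$, and so is odd. With
$Y=\F_p\rtimes\F_p^\times$, we have (see~\cite{Fong})
\[
L_k/P_k'\cong Y^k,\qquad D=\prod_{k\ge1}P_k^{w_k},\qquad
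H/\la z\ra=\sym_r\times\prod_{k\ge1}L_k\wr\sym_{w_k}.
\]

\subsection{Non-spin characters}
Label $\Irr(Y)=\{\xi_j\mid j\in I\}$ so that $\xi_j\sgn=\xi_{p-1-j}$. All these
characters are afforded over $F$, since $F$ contains the $(p-1)$th roots of unity
and the character $\xi_{(p-1)/2}$ of degree $p-1$ is afforded over $\Q$. For this
character we may take $J$ to be the image of $\sum_y\leg{y}[y]\in F[\F_p]$. The
value of the Gauss sum gives $J^2=\eta_1p$. So the unique $\sgn$-stable
character $\xi$ of $Y^k$ has $\delta(\xi)=\eta_kp^k$.

Let $\lambda$ be an admissible partition. Row $k\ge1$ of its tower labels an
irreducible character of $Y^k\wr\sym_{w_k}$ as in \cite[\S4.3]{JK}. Let
$\psi_\lambda\in\Irr(H)$ be the product of these characters and $\chi_{\mu_0}$. By
(B2), the $\psi_\lambda$ are the non-spin characters in $\Irr_0(H|D)$.

\begin{proposition}\label{prop:locnon}
The character $\psi_\lambda$ is afforded over $F$, and
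$\psi_\lambda\sgn=\psi_{\lambda^*}$. We have
$(|H/\la z\ra|/\psi_\lambda(1))_{p'}^2\equiv\prod_\nu\varrho(\nu)$, where $\nu$ runs
over the entries of the tower. If $\lambda=\lambda^*$, then
\[
\delta(\psi_\lambda)=\prod_{k\ge0}(-1)^{(w_k-|\mu_k|)/2}\,(\eta_kp^k)^{|\mu_k|}\,\delta(\chi_{\mu_k}).
\]
\end{proposition}

\begin{proof}
On $Y^k\wr\sym_{w_k}$, the sign is the product of the signs of all components and
of the top permutation, because $p^k$ is odd. Also
$(|Y|/\xi_j(1))_{p'}\equiv\pm1$. The first three assertions now follow from the
construction of the characters of a wreath product.

Let $\lambda=\lambda^*$ and $k\ge1$, and write $a=|\mu_k|$ and $w_k=a+2b$. The
character of row $k$ is induced from a module $W\otimes U\otimes U\sgn$ for
$(Y^k\wr\sym_a)\times(Y^k\wr\sym_b)^2$. Here $W$ affords the product of
$\chi_{\mu_k}$ and the standard extension of $\xi^{\otimes a}$, and $U$ is labelled
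by one entry from each pair $\{\uj,\uj^*\}$ with $\uj\ne\uj^*$. The operator
$J_\xi^{\otimes a}\otimes J_{\mu_k}$ shows that
$\delta(W)=\delta(\xi)^a\delta(\chi_{\mu_k})$. The swap of the two copies of
$Y^k\wr\sym_b$ has sign $(-1)^b$. Now apply Lemma~\ref{lem:disc}.
\end{proof}

\subsection{The spin algebra of $L_k$}
Fix $k\ge1$ and set $c_k=2\epsilon\eta_k$. Let $R$ be the quotient of $\cT(L_k)$ on
which $P_k'$ is trivial.

\begin{lemma}\label{lem:elem}
We have $R\cong(FY^k)^{[c_k]}$. Consequently $R=R_0\times R_1\times\dots\times R_t$
with $t=(p^k-1)/2$, where:
\begin{enumerate}[\rm(i)]
\item $R_0$ has even type, discriminant $\eta_kp^k$ and class
$\Cl\la c_k,-2\epsilon p^k\ra$, and $\varrho(R_0)=1$;
\item for $i\ge1$, $R_i=M_{d_i}(F)\otimes F[\zeta]$ with $\zeta$ odd and
$\zeta^2=c_k$, and $\varrho(R_i)=1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=(p-1)/2$ and $m=p^{k-1}$. A cycle of length $2s$ acts on
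$\mathbb R^{2s}$ as a reflection, together with rotations by the angles $\pi i/s$
$(1\le i<s)$ in mutually orthogonal planes. A lift of it is therefore
$g=\pm v\prod_i\exp(\pi iB_i/2s)$, where $v$ and the $B_i$ commute, $v^2=\epsilon$ and
$B_i^2=-1$. Since $\leg{2}=(-1)^{s(s+1)/2}$, we get
\[
g^{p-1}=\epsilon^s(-1)^{s(s-1)/2}=\leg{2\epsilon\eta_1}.
\]

Lift $b_j$ to the product $\tilde b_j$ of $m$ copies of $g$, one on each line
parallel to the $j$th axis. These copies anticommute, so
\[
\tilde b_j^{\,p-1}=(-1)^{s(m-1)/2}\leg{2\epsilon\eta_1}^m=\leg{c_k}.
\]
For $i\ne j$, the element $b_i$ induces an odd permutation of these $m$ lines. By
\eqref{eq:act}, $\tilde b_i$ acts on $\tilde b_j$ by $-1$. As both elements are odd,
this means that they commute.

Let $c\in F$ be the $(p-1)$th root of unity congruent to $c_k$ modulo $p$. Then
$c^s=\leg{c_k}$ and $c\in c_kF^{\times2}$. The identity on $P_k/P_k'$ and
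$\tilde b_j\mapsto\sqrt c\,b_j$ therefore define an isomorphism
$R\to(FY^k)^{[c]}$. The rest follows from \S\ref{ss:graded} and the description of
$\Irr(Y^k)$.
\end{proof}

\subsection{Wreath products}
The quotient of $\cT(L_k\wr\sym_a)$ on which $(P_k')^a$ is trivial is a crossed
product of $R^{\gt a}$ with $\sym_a$. Let $T_j$ be a lift of the transposition
$(j,j+1)$ of $\sym_a$. It is a product of $p^k$ anticommuting elements of square
$\epsilon$, so it is odd and $T_j^2=\epsilon\eta_k$. By \eqref{eq:act}, it acts on
$R^{\gt a}$ as the graded flip of the tensor factors $j$ and $j+1$. Let $W_i(a)$
be the factor algebra of this crossed product cut out by the identity of
$R_i^{\gt a}$. We untwist it by the device familiar from the Sergeev
algebra~\cite{Ser}.

\begin{lemma}\label{lem:wreath}
We have $W_0(a)\cong R_0^{\gt a}\gt\cT_a(\epsilon p^k)$. For $i\ge1$ we have
$W_i(a)\cong R_i^{\gt a}\otimes F\sym_a$, where $F\sym_a$ is purely even.
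\end{lemma}

\begin{proof}
We first find a homogeneous unit $u\in R_i\gt R_i$ that acts as the graded flip.
If $i\ge1$, take the product of $\zeta\otimes1-1\otimes\zeta$ and the matrix of the
flip of $F^{d_i}\otimes F^{d_i}$. Then $u$ is odd and $u^2=2c_k=4\epsilon\eta_k$.

If $i=0$, write $R_0\otimes\overline F=\operatorname{End}(V)$, where $\zeta$ acts as
$\sqrt\delta$ on $V_{\bar0}$ and as $-\sqrt\delta$ on $V_{\bar1}$, with
$\delta=\eta_kp^k$. The graded flip is conjugation by the even involution
$f:v\otimes v'\mapsto(-1)^{|v||v'|}v'\otimes v$. By the Skolem--Noether theorem,
some nonzero multiple $u=\alpha f$ lies in $R_0\gt R_0$. The reduced trace of
$u(\zeta\otimes1)$ is $\alpha\sqrt\delta\dim V$, and it lies in $F$. After scaling,
$u$ is therefore even with $u^2=\eta_kp^k$.

Let $u_j$ be the copy of $u$ in positions $j,j+1$, and put $x_j=T_ju_j$. The elements
$T_j$ and $u_j$ act in the same way on $u_j$, and $T_j$ is odd, so $T_ju_j=u_jT_j$.
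Hence $x_j^2=\epsilon\eta_ku^2$, which is $\epsilon p^k$ for $i=0$ and $4$ for $i\ge1$.

Each $x_j$ acts trivially on $R_i^{\gt a}$. As this algebra is central simple graded,
the products of the $x_j$ span a twisted group algebra of $\sym_a$, and $W_i(a)$
is the graded tensor product of the two. For $|j-l|>1$, the elements $x_j$ and $x_l$
have disjoint supports. They are odd and anticommute if $i=0$, and they are even
and commute if $i\ge1$. Remark~\ref{rk:braid} completes the proof.
\end{proof}

\begin{proposition}\label{prop:locspin}
The factors $\cA_\lambda$ of $FH$ that afford the spin characters in $\Irr_0(H|D)$
are central, and are labelled by the admissible strict partitions. The characters
of $\cA_\lambda$ lie over characters of $\tS_r$ labelled by $\mu_0$. Moreover
\[
[\cA_\lambda]=\Cl\Bigl(\la2\epsilon\ra\Bigl(n\la1\ra-\sum_{k\ge0}\la p^k\ra\la\mu_k\ra\Bigr)\Bigr),
\qquad
\varrho(\cA_\lambda)=2^{-n}\prod_{k\ge0}\bar\varrho(\mu_k)\prod_\nu\varrho(\nu),
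\]
where $\nu$ runs over the entries of the tower other than the $\mu_k$.
\end{proposition}

\begin{proof}
The quotient of $\cT(H/\la z\ra)$ on which $D'$ is trivial is the graded tensor
product of $\cT_r(\epsilon)$ and the crossed products $\mathcal W_k$ of $R^{\gt w_k}$
with $\sym_{w_k}$. By (B2), we must take in $\cT_r(\epsilon)$ the factors labelled by
bar cores $\mu_0$.

The group $\sym_{w_k}$ permutes the identity elements of the factors of
$R^{\gt w_k}$. Each orbit contains exactly one identity element $e$ of a factor
$R_0^{\gt a_0}\gt\cdots\gt R_t^{\gt a_t}$, and
\[
e\mathcal W_ke=W_0(a_0)\gt\cdots\gt W_t(a_t).
\]
The factors of $\mathcal W_k$ over this orbit correspond to those of
$e\mathcal W_ke$. The correspondence preserves centrality and classes. It also
preserves $\varrho$, because the dimension is multiplied by the square of the
length of the orbit. By Lemma~\ref{lem:wreath} and Proposition~\ref{prop:spin}, these
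factors are central, and are labelled by a strict partition $\mu_k$ of $a=a_0$
and partitions of $a_1,\dots,a_t$. Such data form row $k$ of an admissible tower.

The class of the factor is the image under $\Cl$ of
\[
(w_k-a)\la c_k\ra+a\la c_k,-2\epsilon p^k\ra+\la2\epsilon p^k\ra(a\la1\ra-\la\mu_k\ra)
=w_k\la c_k\ra-\la2\epsilon p^k\ra\la\mu_k\ra .
\]
By \eqref{eq:four} this equals $\la2\epsilon\ra(w_kp^k\la1\ra-\la p^k\ra\la\mu_k\ra)$.
The invariant $\varrho$ of the factor is
$2^{-(w_k-a)}\cdot2^{-a}\bar\varrho(\mu_k)\prod\varrho(\nu)$, the product being over the
other entries of row $k$. Both formulas also hold for $k=0$. It remains to
combine the rows, noting that $\sum w_k\equiv n\pmod{p-1}$.
\end{proof}

\section{Double covers. The global case}\label{sec:global}

The next lemma replaces the computations with Jacobi symbols in~\cite{BN,BN2}.

\begin{lemma}\label{lem:witt}
The following hold in $W(\Q_p)$.
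\begin{enumerate}[\rm(i)]
\item If $\lambda$ is strict, then $\la\lambda\ra=\sum_k\la p^k\ra\la\mu_k\ra$.
\item If $\lambda=\lambda^*$, then
$\la\mathfrak d(\lambda)\ra=\sum_k\la p^k\ra\la\mathfrak d(\mu_k)\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite set $S$ of positive integers and $j\in\F_p^\times$, let $N_j(S)$ be the
number of elements congruent to $j$ minus the number congruent to $-j$. Since
$\la a,-a\ra=0$, the sum of the $\la a\ra$ over the $a\in S$ prime to $p$ depends only
on the $N_j(S)$.

(i) Removing a $p$-bar either lowers a part by $p$ or deletes two parts with sum
$p$. Neither operation changes the $N_j(\lambda)$. No part of $\mu_0$ is divisible
by $p$, so $\la\lambda\ra=\la\mu_0\ra+\la p\ra\la\lambda^0\ra$. Now iterate.

(ii) Use the abacus with positions in $\Z$ on which the empty partition has beads
exactly at the negative positions. The elements of $\mathfrak d(\lambda)$ are the
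numbers $2b+1$, where $b\ge0$ carries a bead. As $\lambda=\lambda^*$, the empty
negative positions are the corresponding $-1-b$. For $i\ne(p-1)/2$, the integer
$N_{2i+1}(\mathfrak d(\lambda))$ is thus the number of beads in nonnegative positions on
runner $i$, minus the number of empty negative positions on that runner. Sliding
beads does not change it, so it is the same for $\lambda$ and $\mu_0$.

The middle runner is the abacus of a self-conjugate component $\lambda^0$ of the
$p$-quotient. If $b=pb'+(p-1)/2$, then $2b+1=p(2b'+1)$. Hence
$\la\mathfrak d(\lambda)\ra=\la\mathfrak d(\mu_0)\ra+\la p\ra\la\mathfrak d(\lambda^0)\ra$, and
we iterate again.
\end{proof}

The following congruences are those behind~\cite{Fong} and~\cite{Gra}.

\begin{lemma}\label{lem:deg}
For a partition $\lambda$, we have $\varrho(\lambda)=\prod_\nu\varrho(\nu)$ over all
entries of its tower. For a strict partition,
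$\bar\varrho(\lambda)=\prod_k\bar\varrho(\mu_k)\prod_\nu\varrho(\nu)$, where $\nu$ runs over
the entries other than the $\mu_k$.
\end{lemma}

\begin{proof}
The hook lengths, or bar lengths, divisible by $p$ are $p$ times those of the
components of the quotient \cite[\S\S3, 4]{Ols93}. Let $\Pi$ be the product of the
remaining lengths. By induction, it suffices to show that $\Pi^2$, respectively
$2^{\ell'}\Pi^2$, is unchanged modulo $p$ when a $p$-hook, respectively a $p$-bar, is
removed. Here $\ell'$ is the number of parts prime to $p$.

We obtain $\Pi$ by omitting the multiples of $p$ from
$\prod\beta_i!/\prod_{i<j}|\beta_i-\beta_j|$, for a $\beta$-set of $\lambda$, or from
\eqref{eq:bar}. Lowering one $\beta_i$ or $\lambda_i$ by $p$ changes $\Pi$ modulo $p$ at
most by a sign, by Wilson's theorem. Suppose that two parts $a$ and $p-a$ are
deleted. The fractions that involve one of them and a third part cancel modulo $p$
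up to sign. So $\Pi$ is divided by $\pm a!\,(p-a)!/(p-2a)\equiv\pm1/2$, while $\ell'$
drops by $2$.
\end{proof}

\begin{proposition}\label{prop:equal}
If $\lambda=\lambda^*$ is an admissible partition, then
$\delta(\chi_\lambda)=\delta(\psi_\lambda)$. If $\lambda$ is an admissible strict
partition, then $[\cT_\lambda(\epsilon)]=[\cA_\lambda]$ and
$\varrho(\cT_\lambda(\epsilon))=\varrho(\cA_\lambda)$.
\end{proposition}

\begin{proof}
The statement on strict partitions follows from Propositions~\ref{prop:spin}
and~\ref{prop:locspin} and the two lemmas.

For a form $q$ of dimension $d\equiv n\pmod2$, the square class of
$(-1)^{(n-d)/2}\det q$ depends only on the Witt class of $q$. Put
$d_k=|\mathfrak d(\mu_k)|$, so that $d_k\equiv|\mu_k|\equiv w_k\pmod 2$. By
\eqref{eq:frob} and Lemma~\ref{lem:witt},
\[
\delta(\chi_\lambda)=\prod_k(-1)^{(w_kp^k-d_k)/2}\,p^{kd_k}\prod_{a\in\mathfrak d(\mu_k)}a
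=\prod_k\eta_k^{w_k}(-1)^{(w_k-|\mu_k|)/2}\,p^{kd_k}\,\delta(\chi_{\mu_k}).
\]
Modulo squares, this is the value given in Proposition~\ref{prop:locnon}.
\end{proof}

\section{Verification of Turull's conjecture}\label{sec:turull}

We prove Theorem~\ref{thm:turull} together with the following statement, which
is used in Section~\ref{sec:ind}.

\begin{theorem}\label{thm:factors}
Let $p$ be any prime. Let $D\not\le\la z\ra$ be a defect group of a block of $\tA_n$,
and let $H=\Nor_{\tS_n}(D)$. The factors of $F\tS_n$ affording characters in
$\Irr_0(\tA_n|D)$, and the factors of $FH$ affording characters in $\Irr_0(H^+|D)$, are
central. There is a bijection between them that preserves Brauer--Wall classes and
the value of $z$, and that respects the Brauer correspondence between $\tA_n$ and $H^+$.
\end{theorem}

If $D\le\la z\ra$, the identity map proves Theorem~\ref{thm:turull}. The statements
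for $\sym_n$ and $\Alt_n$ follow from those for the covers by keeping only the
non-spin characters.

\subsection{Case of $p$ odd}\label{ss:odd}
As $p$ is odd, a character of $\tS_n$ lies in $\Irr_0(\tS_n|D)$ exactly when the
constituents of its restriction lie in $\Irr_0(\tA_n|D)$. The same holds for $H$ and
$H^+$. Match the factor of $\chi_\lambda$ with that of $\psi_\lambda$, and match
$\cT_\lambda(\epsilon)$ with $\cA_\lambda$. The classes agree by
Propositions~\ref{prop:locnon} and~\ref{prop:equal}.

Lemma~\ref{lem:match} now gives bijections for $\tS_n$ and for $\tA_n$ that satisfy (a) and
(c); we choose them so that $\chi_\lambda\mapsto\psi_\lambda$. The squares of
$(|\tS_n|/\chi(1))_{p'}$ and $(|H|/\Phi(\chi)(1))_{p'}$ are congruent modulo $p$, by
Proposition~\ref{prop:locnon}, Lemma~\ref{lem:deg} and Proposition~\ref{prop:equal}. This
gives (b) for $\tS_n$. It also gives (b) for $\tA_n$, because matched factors have the
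same type.

By (B1) and (B2), the bijection for $\tS_n$ respects the Brauer correspondence. A
block $B$ of weight $w\ge1$ contains a character that is not fixed by $\sgn$. Indeed, in
the non-spin case we can choose a non-symmetric quotient, and in the spin case
$\ell(\lambda)\equiv\ell(\mu_0)+\ell(\lambda^0)$ takes both parities. So $B$ covers a single
block $b$ of $\tA_n$, and the Brauer correspondent $b'$ of $b$ is $H$-stable. By the
Harris--Kn\"orr theorem \cite[9.28]{Nav98}, the Brauer correspondent of $B$ covers $b'$,
and hence covers no other block. Both theorems follow for odd $p$.

\subsection{Case of $p=2$}\label{ss:two}
Condition (b) is now empty. Let $B$ be a $2$-block of $\sym_n$ of weight $w\ge1$, with core
$\kappa$ of size $r$ and defect group a Sylow $2$-subgroup $P$ of $\sym_{2w}$. As $\kappa$ is
the only $2$-core of size $r$, each group below has just one block with the defect group
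under consideration. So the Brauer correspondence is automatically respected.

We use the fact that a central $p$-subgroup contained in the derived subgroup of
a defect group lies in the kernel of every character of height zero in the
block~\cite{Mur}. For $w\ge2$, the preimage of $P^+$ contains a quaternion group
with centre $\la z\ra$. In this case no spin character, global or local, has height
zero.

\subsubsection*{The groups $\tS_n$}
We have $\Nor_{\sym_n}(P)=\sym_r\times P$. Both $B$ and its Brauer correspondent have
$|P:P'|$ characters of height zero~\cite{Ols76}, and all are afforded over $\Q$. Any
bijection between them will do.

It remains to treat the spin characters for $w=1$. The defect group then has order $4$,
so all heights are zero. Write $\kappa=(m,m-1,\dots,1)$ and $\bar\kappa=(2m-1,2m-5,\dots)$.
By the distribution of spin characters into $2$-blocks~\cite{BO}, the only spin factor
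of the block is $\cT_{\bar\kappa\cup(2)}(\epsilon)$. The only spin factor of its Brauer
correspondent is $\cT_{\bar\kappa}(\epsilon)\gt\cT_{(2)}(\epsilon)$. These have the same
class by Proposition~\ref{prop:spin}, and Lemma~\ref{lem:match} applies.

\subsubsection*{The groups $\tA_n$}
We may assume that $w\ge2$, and so we may work modulo $z$. The block $B$ covers one
block of $\Alt_n$, with defect group $D=P^+$. We have $H=\sym_r\times L$, where $L=\sym_4$ if
$w=2$ and $L=P$ if $w\ge3$, since the Sylow $2$-subgroups of $\Alt_{2w}$ are
self-normalizing for $w\ge3$. The relevant block of $H$ consists of the characters
$\chi_\kappa\otimes\theta$ with $\theta\in\Irr(L)$. All of these are afforded over $\Q$.

On each side, the characters of height zero of the even subgroup come from two
kinds of factors. The first kind affords two characters of height zero that are
swapped by $\sgn$. There are $|P:P'|/2$ of these on each side, all of class $\Cl\la1\ra$.
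The second kind affords one $\sgn$-stable character of height one. We count these and
compute their discriminants.

Let $s(w)$ be the sum of the binary digits of $w$. The height of $\chi_\lambda\in B$ is
the total size of the rows $k\ge1$ of its tower, minus $s(w)$ \cite[11.5]{Ols93}. If
$\lambda=\lambda^*$, its quotient is $(\nu,\nu^*)$ with $|\nu|=w/2$. The height is then at
least $s(w)$, with equality exactly when $\chi_\nu$ has odd degree. So height one occurs
only if $w$ is a power of $2$, and then $\nu$ is any of the $w/2$ hooks.

By \eqref{eq:frob}, $\delta(\chi_\lambda)$ is the product of the numbers $(-1)^{(a-1)/2}a$
for $a\in\mathfrak d(\lambda)$. We pass from $\lambda$ to $\kappa$ in $w/2$ steps, each of which
lowers one $a$ by $4$ or deletes the pair $\{1,3\}$. Each step multiplies the product by $5$
modulo $8$. Hence
\[
\delta(\chi_\lambda)=5^{w/2}\delta(\chi_\kappa)\quad\text{in }\Q_2^\times/\Q_2^{\times2}.
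\]

On the local side, we need the $\sgn$-stable $\theta\in\Irr(L)$ of degree $2$. If $w=2$, there
is one, and $\delta(\theta)=-3\equiv5\pmod 8$. If $w$ is not a power of $2$, then $P$ is a
direct product of two groups that both contain odd permutations. A $\sgn$-stable
character then has degree at least $4$, so there are none. If $w\ge4$ is a power of $2$, then
$P=Q\wr\sym_2$ with $|Q:Q'|=w$, and the swap is even. The characters we need are induced
from $\alpha\otimes\alpha\sgn$ with $\alpha$ linear. There are $w/2$ of them, and
$\delta(\theta)=1$ by Lemma~\ref{lem:disc}.

In all cases the two numbers agree, and
$\delta(\chi_\kappa\otimes\theta)=5^{w/2}\delta(\chi_\kappa)$. This proves
Theorem~\ref{thm:factors}, and Lemma~\ref{lem:match} completes the proof of
Theorem~\ref{thm:turull}.\qed

\section{The inductive condition for the alternating groups}\label{sec:ind}

\subsection{A criterion}\label{ss:crit}
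We recall the relation of \cite[\S1]{Chen} in the case that we need. Let
$X\trianglelefteq A$, and let $\chi\in\Irr(X)$ have an $A$-stable $\cH$-orbit. Let $D$ be a
defect group of its block, and put $H=\Nor_A(D)$ and $N=\Nor_X(D)$. Then $A=XH$ by the
Frattini argument. Let $\psi\in\Irr(N)$ lie in the Brauer correspondent.

The relation $(A,X,\chi)_\cH\ge_b(H,N,\psi)_\cH$ means that $\chi$ and $\psi$ have the same
stabilizer in $H\times\cH$, and that there are projective representations $\cP$ of $A_\chi$ and
$\cP'$ of $H_\chi$ over $\Q^{\rm ab}$, associated with $\chi$ and $\psi$, with the following
properties.
\begin{enumerate}[(R1)]
\item Their factor sets take values in roots of unity and agree on $H_\chi$. Each element
of $\Cen_A(X)$ acts in $\cP$ and $\cP'$ by the same scalar.
\item For $a=(h,\sigma)\in(H\times\cH)_\chi$, let $\mu_a$ be the function on $A_\chi/X$ with
$\mu_a(1)=1$ such that $x\mapsto\cP(hxh^{-1})^\sigma$ is similar to $\mu_a\cP$. Define $\mu_a'$ from
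$\cP'$ in the same way. Then $\mu_a=\mu'_a$ on $H_\chi$.
\item Let $X\le J\le A_\chi$, and let $\mathcal Q$ be an irreducible projective representation of
$J/X$ with the inverse factor set. Then the block of $J\cap H$ containing
$\mathcal Q\otimes\cP'$ induces to the block of $J$ containing $\mathcal Q\otimes\cP$.
\end{enumerate}
Without (R3), this is the relation $\ge_c$ of~\cite{NSV}.

From now on, $X$, $D$ and $N$ are as in Theorem~\ref{thm:main}, with $D$ a defect group, and
$\Gamma=\Aut(X)_D$. Chen's condition is the conclusion of that theorem for
$K=Z(X)\cap\ker\chi$ and $A=(X/K)\rtimes\Gamma$. The condition of~\cite{NSV} follows on taking
$D$ Sylow and $K=1$.

The centre $Z(X)$ is cyclic, of order $6$ if $n\in\{6,7\}$ and of order $2$ otherwise. We
write $Z_2$ and $Z_3$ for its Sylow subgroups. For $K\le Z(X)$ we identify $\Aut(X/K)$ with
$\Aut(X)$. Let $c_y$ denote conjugation by $y$, and let $\Gamma_0=\{c_y\mid y\in N\}$. Then
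$\Gamma/\Gamma_0$ embeds in $\Out(\Alt_n)$, which is an elementary abelian $2$-group.

Let $\chi\in\Irr_0(X|D)$ and $\psi\in\Irr_0(N|D)$ lie in Brauer correspondent blocks. Suppose that
they lie over the same character of $Z(X)$ and have the same stabilizer $\Sigma$ in
$\Gamma\times\cH$. Then
\[
\theta(x,c_y)=\chi(xy)\overline{\psi(y)}
\]
is an irreducible character of $X\rtimes\Gamma_0$. We say that $\chi$ and $\psi$ are \emph{linked} if
$\theta$ has a $\Sigma$-invariant extension to $X\rtimes\Gamma_\chi$.

Let $X/K\trianglelefteq A$ with $K\le Z(X)\cap\ker\chi$, and let $(\cP,\cP')$ satisfy (R1). Then
\begin{equation}\label{eq:link}
\mathcal R(x,c_h)=\cP(xh)\otimes{}^t\cP'(h)^{-1}\qquad(x\in X,\ h\in H_\chi)
\end{equation}
is a well-defined linear representation. Its character $\Theta$ extends $\theta$, and
$\Theta^a=\mu_a\mu_a'^{-1}\Theta$. An extension of $\theta$ does not vanish identically on any coset of
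$X\rtimes\Gamma_0$. Hence
\begin{equation}\label{eq:inv}
\text{(R2) holds if and only if $\Theta$ is invariant under $(H\times\cH)_\chi$.}
\end{equation}

The first half of the next proof is a form of the butterfly theorem
of~\cite{NSV}. The second half adapts the use of Dade's ramification
group~\cite{Dade} by Koshitani and Sp\"ath~\cite{KS}.

\begin{lemma}\label{lem:link}
If $\chi$ and $\psi$ are linked, then they satisfy the relation in Theorem~\ref{thm:main} for
all $K$ and $A$.
\end{lemma}

\begin{proof}
The blocks of $\chi$ and $\psi$ in the central quotients are still Brauer correspondents,
so we simply write $X$, $N$, $D$ for their images modulo $K$. Choose $\cP$ over $\Q^{\rm ab}$ with a
factor set $\alpha$ that takes values in roots of unity \cite[\S1]{NSV}. Let $\cP'|_N$ afford $\psi$
over $\Q^{\rm ab}$. Choose a representation $\mathcal R$ over $\Q^{\rm ab}$ that affords the invariant
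extension of $\theta$ and satisfies \eqref{eq:link} for $h\in N$.

For $h\in H_\chi$, the matrices $\mathcal R(1,c_h)$ and $\cP(h)\otimes1$ induce the same automorphism
of $\cP(X)\otimes1$. By Schur's lemma, \eqref{eq:link} defines a unique matrix $\cP'(h)$. As
$\mathcal R$ is multiplicative, and $c_h=1$ for $h\in\Cen_A(X)$, we obtain (R1). Then (R2) holds by
\eqref{eq:inv}.

For (R3), we realize all projective representations over a valuation ring above $p$, and
reduce them to its residue field $\Bbbk$. For $g\in A_\chi/X$, let $E_g$ be the $\Bbbk$-span of the
$X$-class sums contained in the coset $g$. An element $s\in E_g$ acts in $\cP$ by a scalar
$\omega(s)$. Its truncation to $H$ acts in $\cP'$ by a scalar $\omega'(s)$.

We can compute $\omega'(s)$ on the nonzero $\cP'$-stable subspace of $D$-fixed vectors. There,
every nontrivial $D$-orbit sum acts as zero. So $\omega'(s)$ is also the scalar of the truncation
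of $s$ to $\Cen_A(D)$. This truncation is the Brauer homomorphism, which is multiplicative.
Thus, for $s\in E_g$ and $t\in E_{g'}$,
\[
\omega(s)\omega(t)=\alpha(g,g')\,\omega(st),\qquad
\omega'(s)\omega'(t)=\alpha(g,g')\,\omega'(st).
\]

The two blocks are Brauer correspondents, so $\omega=\omega'$ on $E_1$. With $m=|A_\chi:X|$, it
follows that $\omega(t)\omega(s)^{m-1}=\omega'(t)\omega'(s)^{m-1}$ for all $s,t\in E_g$. Hence $\omega$ and
$\omega'$ vanish together on $E_g$, and are proportional there. The $g$ with $\omega(E_g)\ne0$ form a
subgroup, on which the ratio $\beta(g)=\omega/\omega'$ is a homomorphism. By (R1), this subgroup
contains the image of $\Cen_A(X)$, and $\beta$ is trivial on that image.

Now $A_\chi/X\Cen_A(X)$ is an elementary abelian $2$-group. So $\beta$ comes from a homomorphism
$\tilde\beta:A_\chi/X\Cen_A(X)\to\{\pm1\}$. Replace $\cP'$ by $\tilde\beta\cP'$. This preserves (R1). It also
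preserves (R2), since $\tilde\beta$ is rational and $\Out(X)$ is abelian. We now have $\omega=\omega'$.

Finally, let $s=\sum_gs_g$ be a class sum of $J$, with $s_g\in E_g$. It acts in $\mathcal Q\otimes\cP$ as
$\sum\omega(s_g)\mathcal Q(g)\otimes1$, and its truncation to $H$ acts in $\mathcal Q\otimes\cP'$ as
$\sum\omega'(s_g)\mathcal Q(g)\otimes1$. The two scalars agree, which is (R3).
\end{proof}

\begin{lemma}\label{lem:crit}
The characters $\chi$ and $\psi$ are linked in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $\Gamma_\chi=\Gamma_0$.
\item The multiplicity $\la\chi_N,\psi\ra$ is odd.
\item There is a group $G\trianglerighteq X/K$, with $K\le Z(X)\cap\ker\chi$, such that $H=\Nor_G(DK/K)$
induces the whole projection of $\Sigma$ to $\Gamma$. There are extensions $\tilde\chi$ to $G_\chi$ and
$\tilde\psi$ to $H_\chi$ lying over the same character of $\Cen_G(X/K)$. Each $a\in(H\times\cH)_\chi$
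multiplies $\tilde\chi$ and $\tilde\psi$ by the same linear character of $G_\chi/(X/K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (i) is trivial, and (iii) follows from \eqref{eq:link} and \eqref{eq:inv}.

For (ii) we use the usual determinant argument. Take a projective representation of
$X\rtimes\Gamma_\chi$ associated with $\theta$. Its space $M$ of $\Gamma_0$-fixed vectors has odd dimension
$\la\chi_N,\psi\ra$, and carries a projective representation of the $2$-group $\Gamma_\chi/\Gamma_0$ with the
same factor set. Taking determinants shows that this factor set is a coboundary, so $\theta$
extends. By Gallagher's theorem, exactly one extension has trivial determinant on $M$. That
extension is $\Sigma$-invariant.
\end{proof}

To prove Theorem~\ref{thm:main}, it now suffices to find a $\Gamma\times\cH$-equivariant bijection that
respects central characters and blocks, and under which corresponding characters are linked.
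If $D$ is central, the identity works by (ii). We assume that $D$ is not central.

\subsection{The generic case}\label{ss:generic}
Let $n\ne6$, and consider the characters that are trivial on $Z_3$. These are all the characters
unless $n=7$. The group $G=\tS_n$ induces all automorphisms of $X/Z_3=\tA_n$, and
$\Cen_G(\tA_n)=\la z\ra$. Theorem~\ref{thm:factors} and Lemma~\ref{lem:match} give an equivariant
bijection $\chi\mapsto\psi$ that respects central characters and blocks.

If $\chi$ is not $G$-stable, Lemma~\ref{lem:crit}(i) applies. Otherwise the two matched factors have
odd type and the same discriminant, and they afford extensions $\chi^+$ and $\psi^+$. An element of
$\cH$ either fixes both extensions or multiplies both by $\sgn$. So Lemma~\ref{lem:crit}(iii) applies.
This proves Theorem~\ref{thm:main} for $n\notin\{6,7\}$.

\medskip
In the two remaining cases we quote character values from the Atlas~\cite{Atlas}. Whenever $D$ is
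a Sylow subgroup below, we have $\Cen_X(D)\le Z(X)D$. The blocks of maximal defect are then
determined by their central characters, so a bijection that preserves central characters
respects blocks. As in \S\ref{ss:two}, characters of height zero are trivial on $Z_2$ when $p=2$. They
are trivial on $Z_3$ when $p=3$ and $D$ is Sylow, since $D$ is then extraspecial of order $27$ and
exponent $3$. We fix a faithful character $\vartheta$ of $Z_3$.

\subsection{Case of $n=7$}
It remains to treat the characters that are nontrivial on $Z_3$. Outer automorphisms invert $Z_3$,
so Lemma~\ref{lem:crit}(i) always applies. We therefore only need a block-preserving bijection over
$\vartheta$ that is equivariant for the stabilizer $\Sigma_\vartheta$ of $\vartheta$ in $\Gamma\times\cH$. We then
transport it to $\bar\vartheta$. Note that $(\gamma,\sigma)\in\Sigma_\vartheta$ means that $\gamma$ is outer exactly
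when $\sigma$ moves $\sqrt{-3}$.

The characters of $X$ over $\vartheta$ have degrees
\[
6,15,15,21,21,24,24\ \ (\text{trivial on }Z_2),\qquad
6,6,24,24,36\ \ (\text{faithful}).
\]
Those of degree $15$ or $21$ are distinguished by their rational values on the involutions of
$X/Z_2$. Each pair of degree $24$ is distinguished by the values $(-1\pm\sqrt{-7})/2$ on elements of
order $7$. The faithful pair of degree $6$ is distinguished by the values $\pm\sqrt2$ on elements of
order $8$. Outer automorphisms swap the two classes of order $7$, and also the two classes of order
$8$. So $(\gamma,\sigma)\in\Sigma_\vartheta$ swaps a pair of degree $24$ exactly when $\sigma$ moves $\sqrt{21}$. It
swaps the pair of degree $6$ exactly when $\sigma$ moves $\sqrt{-6}$. It fixes all the other characters.

\subsubsection*{The prime $7$}
Here $\sqrt{-3}$ and $\sqrt{-6}$ lie in $F$, and $N=Z(X)\times(C_7\rtimes C_3)$. Each of the two blocks of
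maximal defect over $\vartheta$ has three fixed characters, and a pair that is swapped when $\sqrt{-7}$ is
moved. The same holds for the three linear characters and the two characters of degree $3$ in its
Brauer correspondent.

\subsubsection*{The prime $5$}
Here $\sqrt{21}$ and $\sqrt{-6}$ lie in $F$. So each of the two blocks of maximal defect has five fixed
characters. We have $N=Z_3\times(C_5\rtimes\la y\ra)$, where $y$ has order $8$ and lifts an element of
cycle type $(4,2,1)$. The transposition of the two letters fixed by $D$ centralizes $C_5$ and sends $y$
to $y^5$, by \eqref{eq:act}. Also, $\sigma$ moves $\sqrt{-3}$ exactly when it raises the eighth roots of unity
to the fifth power. So the eight linear characters over $\vartheta$ are fixed, and so are the two
characters of degree $4$. There are five in each block.

\subsubsection*{The prime $3$}
The only case is that in which $D$ maps onto the group generated by a $3$-cycle. There is one block
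with this defect group, and it is trivial on $Z_2$. Its characters over $\vartheta$ have degrees $6$, $15$ and
$21$, and they are fixed.

The Brauer correspondent consists of the characters of $N/Z_2$ that lie over the nontrivial
characters $\alpha$ of the Klein four-group $V\trianglelefteq\Alt_4$ on the other four letters. By coprime
action on $D$, the inertia group of $\alpha$ is $Z_3\times L$, where $L=(\sym_3\times D_8)^+$. The character
$\alpha$ extends to a rational linear character of $\sym_3\times D_8$, and $L/V\cong\sym_3$. So $L$ has three
characters over $\alpha$, all rational and stable under $\sym_3\times D_8$. Their Clifford correspondents
over $\vartheta$ are fixed by $\Sigma_\vartheta$.

\subsubsection*{The prime $2$}
The only block over $\vartheta$ with noncentral defect group has maximal defect. Its four characters of
odd degree are fixed. We have $N/Z_2=Z_3\times D_8$, and a transposition centralizes $D_8$. So the four
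linear characters over $\vartheta$ are fixed as well.

\subsection{Case of $n=6$}
Every noncentral defect group is a Sylow subgroup. We have $X/Z_3=\SL_2(9)$ and
$\Out(X)=\la\phi\ra\times\la\tau\ra$, where $\phi$ is the field automorphism, which is induced by $\sym_6$, and
$\tau$ is diagonal. Both invert $Z_3$. The two classes of elements of order $5$, and the two classes of
elements of order $8$, are swapped by $\phi$ and fixed by $\tau$. Over a central character of order $1$, $2$,
$3$ or $6$, the degrees are respectively
\[
1,5,5,8,8,9,10;\qquad4,4,8,8,10,10;\qquad3,3,6,9,15;\qquad6,6,12,12 .
\]
The pairs of degree $4$ and $5$ are rational, fixed by $\phi$ and swapped by $\tau$. The pairs of degree $3$,
$8$ and $12$ take values $\pm(1\pm\sqrt5)/2$ on elements of order $5$. The pairs of degree $10$ and $6$ take
values $\pm\sqrt2$ on elements of order $8$. Below, (i), (ii) and (iii) refer to Lemma~\ref{lem:crit}.

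\subsubsection*{The prime $2$}
We have $N/Z_2=Z_3\times D_8$. Let $1,\alpha_0,\alpha_1,\alpha_2$ be the linear characters of $D_8$, where
$\alpha_0$ has cyclic kernel. Then $\phi$ fixes all four, and $\tau$ swaps $\alpha_1$ and $\alpha_2$. On elements of
order $2$ and $4$ of $X/Z_2$, the characters of degree $5$, $9$ and $15$ take the values $(1,-1)$, $(1,1)$ and
$(-1,-1)$ respectively. Over the trivial character of $Z_3$ and over $\vartheta$, we map
\[
1\mapsto1,\quad9\mapsto\alpha_0,\quad\{5,5\}\to\{\alpha_1,\alpha_2\};\qquad
15\mapsto\vartheta,\quad9\mapsto\vartheta\alpha_0,
\]
and similarly over $\bar\vartheta$. This is equivariant, and the values above show that every multiplicity
$\la\chi_N,\psi\ra$ is $1$. So (ii) applies.

There remain the four characters of degree $3$, and the four characters $\vartheta^{\pm1}\alpha_i$ with
$i=1,2$. On both sets, $\Out(X)$ acts regularly, and an automorphism that squares the roots of unity of
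odd order acts as $\phi$. So there is an equivariant bijection, and (i) applies.

\subsubsection*{The prime $3$}
This is the defining characteristic; compare \cite{Ruh,Joh}. The group $N/Z_3$ is a Borel subgroup of
$\SL_2(9)$, with eight linear characters and four of degree $4$. Each character of $X$ of degree $4$ or $5$
contains exactly one character of $N$ of degree $4$, with multiplicity one. This defines an equivariant
bijection between these characters, and (ii) applies.

The other eight characters of $3'$-degree extend to $\GL_2(9)$, and the linear characters of $N/Z_3$ extend
to its Borel subgroup $T$. If $\sigma\in\cH$ raises $3'$-roots of unity to the power $3^e$, then it acts as $\phi^e$
on $\Irr(\GL_2(9))$ and on the linear characters of $T$. On each of our two sets of eight characters, $\phi$ fixes
two characters trivial on $Z_2$, swaps two others trivial on $Z_2$, and moves the remaining four. So there is
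an equivariant bijection that preserves central characters and sends $1$ to $1$. We apply (iii) with
$G=\GL_2(9)\rtimes\la\phi\ra$.

If $\phi$ moves $\chi$, then $G_\chi=\GL_2(9)$. Choose extensions of $\chi$ and $\psi$ that lie over the same
character of $Z(\GL_2(9))$. By the previous paragraph, both are fixed by $(H\times\cH)_\chi$.

Apart from the trivial character, this leaves the $\phi$-stable $\chi$ of degree $10$, with $\psi$ of order $2$. Let
$\xi$ be a faithful character of $\F_9^\times$. The character of $\GL_2(9)$ induced from the character $(\xi,\xi^3)$
of $T$ extends $\chi$, and $(\xi^4,1)$ extends $\psi$. Both are stable under $\phi$ and $\cH$, and both have central
character $\xi^4$. The second has a rational extension to $H$. The two extensions of the first to $G$ are
distinguished by their restrictions to $\SL_2(9)\la\phi\ra$. These restrictions are characters of $\sym_6$, and so
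are rational. Hence both extensions are fixed by $\cH$, and (iii) applies.

\subsubsection*{The prime $5$}
We have $N=Z_3\times(C_5\rtimes C_4)$. Over each central character, $N$ has two linear characters and two of
degree $2$, while $X$ has two characters of $5'$-degree that are rational on $D$ and two that are not.

Let $\chi$ be irrational on $D$. Its values on $D$ show that the multiplicities in $\chi_N$ of the two characters of
degree $2$ differ by one. We send $\chi$ to the one with odd multiplicity. This rule is equivariant. It is
bijective, because an element of $\cH$ swaps both pairs. So (ii) applies.

Over the central character of order $2$, there remain the two characters of degree $4$. The bijection of
\S\ref{ss:generic}, applied to $\tS_6$, sends them to the two $\cH$-fixed local characters, which are the linear
ones. These are therefore fixed by $\phi$. They are swapped by $\tau$. Indeed, let $t$ generate the torus of order
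$80$ of $\GL_2(9)$ containing $D$, and let $y\in N/Z_3$ have order $4$. Then $tyt^{-1}=t^{-8}y$, and both linear
characters take the value $-1$ on the element $t^8$ of order $10$. So the bijection is equivariant. Here
$\Sigma=\Gamma_\chi\times\cH$, and (iii) applies with $G=\tS_6$ as in \S\ref{ss:generic}.

Over the central characters of order $6$, there remain four characters of degree $6$ and four linear
characters. On both sets, $\Out(X)$ acts regularly, and an automorphism that raises $5'$-roots of unity to the
fifth power acts as $\phi$. So there is an equivariant bijection, and (i) applies.

Finally, there remain the characters of degrees $1,9$ over the trivial central character, and of degrees $6,9$
over $\vartheta$ and $\bar\vartheta$. Each has the same stabilizer as its central character, and so do the corresponding
linear characters of $N$. Choose any equivariant bijection that preserves central characters. Let
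$G=3.\Alt_6.2^2$, so that $\Cen_G(X/Z_2)=Z_3$ and $H=(Z_3\times D)\rtimes E$ with $E\cong C_4\times C_2$. To apply (iii),
we show that $\chi$ and $\psi$ have extensions that are fixed by $(H\times\cH)_\chi$.

For $\psi$ any extension will do, since $E$ is abelian and $F$ contains the fourth roots of unity. If $\chi$ has odd
degree, take its unique extension with trivial determinant \cite[8.16]{Isa}. If $\chi$ has degree $6$, then its
reduction $\chi^\circ$ modulo $5$ is irreducible, and occurs once in the reduction of the character of degree $9$ in
the same block. The reduction of the invariant extension of the latter thus contains exactly one extension
of $\chi^\circ$. As $|G_\chi:X/Z_2|=2$, this lifts to exactly one extension of $\chi$. The group $\cH$ acts on Brauer
characters compatibly with reduction, so this extension is invariant.

This completes the proof of Theorem~\ref{thm:main}.\qed

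\begin{remark}\label{rk:exc}
Theorem~\ref{thm:turull} also holds for $3.\Alt_n$ and $6.\Alt_n$ with $n\in\{6,7\}$. For the characters trivial on
$Z_3$ it is already proved. For the others we use the bijections above. They satisfy (b), by the listed
degrees, and we claim that all the Schur indices involved are $1$. For $p=2$, the degrees are odd, while
Schur indices over $\Q_2$ are at most $2$. For $p=3$, the fields of values contain a primitive $p$th root of
unity. See~\cite{Yam} for both cases. For $p\in\{5,7\}$, the decomposition numbers are at most $1$, and the
Brauer characters of the blocks take values in $F(\sqrt{-3})\subseteq F(\chi)$. So \cite[IV.9.3]{Feit} applies.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BO} C. Bessenrodt and J. B. Olsson, The $2$-blocks of the covering groups of the symmetric groups, \emph{Adv. Math.} 129 (1997), 261--300.

\bibitem{BN} O. Brunat and R. Nath, The Navarro conjecture for the alternating groups, \emph{Algebra Number Theory} 15 (2021), 821--862.

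\bibitem{BN2} O. Brunat and R. Nath, Galois automorphisms and Littlewood decompositions, \emph{Math. Z.} 313 (2026), Paper No. 72.

\bibitem{BN3} O. Brunat and R. Nath, On $p$-rationality in double covers of symmetric and alternating groups, arXiv:2609.15244.

\bibitem{Cab} M. Cabanes, Local structure of the $p$-blocks of $\tilde S_n$, \emph{Math. Z.} 198 (1988), 519--543.

\bibitem{CS} M. Cabanes and B. Sp\"ath, The McKay conjecture on character degrees, \emph{Ann. of Math.} 203 (2026), 933--1032.

\bibitem{Chen} S. Chen, A reduction theorem for the Alperin--McKay--Navarro conjecture, arXiv:2609.33507.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{Dade} E. C. Dade, Block extensions, \emph{Illinois J. Math.} 17 (1973), 198--272.

\bibitem{Den} D. Denoncin, Inductive AM condition for the alternating groups in characteristic $2$, \emph{J. Algebra} 404 (2014), 1--17.

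\bibitem{Feit} W. Feit, \emph{The representation theory of finite groups}, North-Holland, 1982.

\bibitem{Fong} P. Fong, The Isaacs--Navarro conjecture for symmetric groups, \emph{J. Algebra} 260 (2003), 154--161.

\bibitem{Gia} E. Giannelli, McKay bijections for symmetric and alternating groups, \emph{Algebra Number Theory} 15 (2021), 1809--1835.

\bibitem{Gra} J.-B. Gramain, The Isaacs--Navarro conjecture for covering groups of the symmetric and alternating groups in odd characteristic, arXiv:1003.4704.

\bibitem{Isa} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{IN} I. M. Isaacs and G. Navarro, New refinements of the McKay conjecture for arbitrary finite groups, \emph{Ann. of Math.} 156 (2002), 333--344.

\bibitem{JK} G. James and A. Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem{Joh} B. Johansson, On the inductive McKay--Navarro condition for finite groups of Lie type in their defining characteristic, \emph{J. Algebra} 610 (2022).

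\bibitem{Joz} T. J\'ozefiak, Characters of projective representations of symmetric groups, \emph{Exposition. Math.} 7 (1989), 193--247.

\bibitem{KS} S. Koshitani and B. Sp\"ath, Clifford theory of characters in induced blocks, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3687--3702.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, American Mathematical Society, 2005.

\bibitem{MO} G. O. Michler and J. B. Olsson, The Alperin--McKay conjecture holds in the covering groups of symmetric and alternating groups, $p\ne2$, \emph{J. Reine Angew. Math.} 405 (1990), 78--111.

\bibitem{Mur} M. Murai, Block induction, normal subgroups and characters of height zero, \emph{Osaka J. Math.} 31 (1994), 9--25.

\bibitem{Nath} R. Nath, The Isaacs--Navarro conjecture for the alternating groups, \emph{J. Algebra} 321 (2009), 1632--1642.

\bibitem{Nav98} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.

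\bibitem{Nav04} G. Navarro, The McKay conjecture and Galois automorphisms, \emph{Ann. of Math.} 160 (2004), 1129--1140.

\bibitem{NSV} G. Navarro, B. Sp\"ath and C. Vallejo, A reduction theorem for the Galois--McKay conjecture, \emph{Trans. Amer. Math. Soc.} 373 (2020), 6157--6183.

\bibitem{Ols76} J. B. Olsson, McKay numbers and heights of characters, \emph{Math. Scand.} 38 (1976), 25--42.

\bibitem{Ols93} J. B. Olsson, \emph{Combinatorics and representations of finite groups}, Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen 20, 1993.

\bibitem{Ruh} L. Ruhstorfer, The Navarro refinement of the McKay conjecture for finite groups of Lie type in defining characteristic, \emph{J. Algebra} 582 (2021).

\bibitem{RSF} L. Ruhstorfer and A. A. Schaeffer Fry, The McKay--Navarro conjecture for the prime $2$, arXiv:2211.14237.

\bibitem{RSF2} L. Ruhstorfer and A. A. Schaeffer Fry, The Isaacs--Navarro Galois conjecture, arXiv:2509.02300.

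\bibitem{Ser} A. Sergeev, The Howe duality and the projective representations of symmetric groups, \emph{Represent. Theory} 3 (1999), 416--434.

\bibitem{Sp} B. Sp\"ath, A reduction theorem for the Alperin--McKay conjecture, \emph{J. Reine Angew. Math.} 680 (2013), 153--189.

\bibitem{Tur92} A. Turull, The Schur index of projective characters of symmetric and alternating groups, \emph{Ann. of Math.} 135 (1992), 91--124.

\bibitem{Tur08} A. Turull, Strengthening the McKay conjecture to include local fields and local Schur indices, \emph{J. Algebra} 319 (2008), 4853--4868.

\bibitem{Tur13} A. Turull, The strengthened Alperin--McKay conjecture for $p$-solvable groups, \emph{J. Algebra} 394 (2013), 79--91.

\bibitem{Yam} T. Yamada, \emph{The Schur subgroup of the Brauer group}, Lecture Notes in Mathematics 397, Springer, 1974.

\end{thebibliography}

\end{document}
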